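\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Span}{Span}

\title{The Coven--Hedlund theorem on alphabets of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

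\begin{document}

\maketitle

\begin{abstract}
Andrieu and Vivion recently proved Rauzy's conjecture: for $d\geq3$, a $d$-ary word with rationally independent letter frequencies cannot have constant abelian complexity $d$. They asked whether the true threshold is $2^{d-1}$, and for a description of the words of minimal abelian complexity. We answer both questions for every $d$. The abelian complexity of a $d$-ary word with rationally independent letter frequencies is at least $2^{d-1}$ on average, along every arithmetic progression. Its average over all lengths equals $2^{d-1}$ if and only if it is eventually constant with this value, if and only if the word codes a translation of the torus with respect to a convex fundamental domain. We list all such words: they are the iterated colorings of a family of generalized billiard words indexed by ultrametric matrices.
\end{abstract}

\section{Introduction}

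This article determines how small the abelian complexity of an infinite word can be when its letter frequencies satisfy no rational relation, and which words realize the minimum.

Let $w=w[0]w[1]\cdots$ be an infinite word over $\Acal=\{1,\ldots,d\}$. The \emph{abelian vector} of a finite word is the element of $\N^d$ whose $i$-th coordinate is the number of occurrences of the letter $i$. We write $D_n$ for the set of abelian vectors of the subwords (blocks of consecutive letters) of $w$ of length $n$. The \emph{abelian complexity} of $w$ is the function $\rho_w(n)=\card D_n$. If $p_n$ is the abelian vector of the prefix of length $n$, the vector of \emph{letter frequencies} is $f=\lim p_n/n$. We say that $w$ has \emph{rationally independent letter frequencies} when this limit exists and $f_1,\ldots,f_d$ are linearly independent over $\Q$.

The binary case has been understood since 1973.

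\begin{theorem}[Coven and Hedlund \cite{CH73}]\label{th:CH}
A word that is not eventually periodic satisfies $\rho_w(n)\geq2$ for all $n\geq1$. Equality holds for all $n$ if and only if the word is Sturmian.
\end{theorem}

In 1983, Rauzy conjectured that constant abelian complexity $3$ is impossible on three letters, apart from special frequencies \cite{Rau83}. Some restriction is needed, as the examples of Richomme, Saari and Zamboni show \cite{RSZ11}. Andrieu and Vivion identified rational independence as the right one and proved the conjecture. For $d\geq4$, their argument builds on the work of Currie and Rampersad \cite{CR11}.

\begin{theorem}[Andrieu and Vivion \cite{AV26}]\label{th:AV}
Let $d\geq3$, and let $w$ be a $d$-ary word with rationally independent letter frequencies. For every $\ell\geq1$, there is $n\geq1$ such that $\rho_w(\ell n)\geq d+1$.
\end{theorem}

Let $\kappa(d)$ be the least value of $\sup_n\rho_w(n)$ over the $d$-ary words with rationally independent letter frequencies. Theorem~\ref{th:AV} and the computation of the abelian complexity of hypercubic billiard words \cite{AV23} give $d+1\leq\kappa(d)\leq2^{d-1}$ for $d\geq3$. To our knowledge, these were the best bounds available. Question~1 of \cite{AV26} asks whether $\kappa(d)=2^{d-1}$. Our first result shows that this is so, and that the bound even holds on average.

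\begin{theorem}\label{th:bound}
Let $d\geq1$, and let $w$ be a $d$-ary word with rationally independent letter frequencies. For all integers $\ell\geq1$ and $b\geq0$,
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\rho_w(\ell n+b)\geq2^{d-1}.
\]
Moreover, $\kappa(d)=2^{d-1}$.
\end{theorem}

The inequality does not hold length by length: the Tribonacci word has abelian complexity $3$ infinitely often \cite{RSZ10}.

\medskip
Question~2 of \cite{AV26} asks for a characterization of the words of minimal abelian complexity, and is stated there to be open already for $d=3$. Our answer involves three notions. The first is the \emph{window} of $w$, which is the closure $K(w)$ of the set $\{p_n-nf:n\in\N\}$ in the hyperplane $H=\{x\in\R^d:\sum_i x_i=0\}$. Volumes in $H$ are normalized so that the lattice $\Lambda=H\cap\Z^d$ has covolume $1$. The other two notions are ways of constructing words. We write $e_1,\ldots,e_d$ for the canonical basis of $\R^d$.

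\begin{definition}\label{def:ultra}
Let $d\geq2$. A symmetric $d\times d$ matrix $U$ with nonnegative entries is \emph{strictly ultrametric} \cite{MMS94} if
\[
U_{ii}>U_{ij}\quad(i\neq j)\qquad\text{and}\qquad U_{jk}\geq\min(U_{ij},U_{ik})\quad(i,j,k\in\Acal).
\]
Put
\[
\Theta_U=\{\theta\in\R^d:\theta_i-\theta_j\leq U_{ii}-U_{ij}\text{ for all }i\neq j\}.
\]
An \emph{ultrametric word} with matrix $U$ is a word produced as follows. Start from any $\theta^0\in\Theta_U$. At step $n$, let $w[n]$ be the index of a smallest coordinate of $\theta^n$, ties being broken arbitrarily, and set $\theta^{n+1}=\theta^n+Ue_{w[n]}$.
\end{definition}

One may think of $d$ alarm clocks set for the times $\theta_1,\ldots,\theta_d$. When clock $j$ rings, the letter $j$ is written and each clock $i$ is postponed by $U_{ij}$. If $U$ is diagonal, the clocks do not interact and we obtain the hypercubic billiard words.

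\begin{definition}\label{def:color}
Let $w'$ and $w''$ be words over disjoint alphabets, each with at least two letters, and let $*$ be a letter of $w'$. Replacing the successive occurrences of $*$ in $w'$ by the successive letters of $w''$ gives a \emph{coloring} of $w'$ by $w''$.
\end{definition}

Colorings by periodic words occur in the theory of balanced words \cite{Hub00}. Colorings of Sturmian words by Sturmian words were studied by Dvo\v{r}\'akov\'a, Mas\'akov\'a and Pelantov\'a \cite{DMP24}.

\begin{theorem}\label{th:class}
Let $d\geq2$, and let $w$ be a $d$-ary word with rationally independent letter frequencies. The following are equivalent.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\displaystyle\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\rho_w(n)=2^{d-1}$.
\item $\rho_w(n)=2^{d-1}$ for all sufficiently large $n$.
\item $K(w)$ is a convex polytope whose translates by $\Lambda$ tile $H$.
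\item $w$ is obtained from ultrametric words by finitely many (possibly zero) colorings.
\end{enumerate}
These conditions hold if $\rho_w(n)\leq2^{d-1}$ for all $n$. Conversely, when they hold, the abelian complexity of some suffix of $w$ is at most $2^{d-1}$ at every length, and so is that of $w$ if $w$ is recurrent.
\end{theorem}

Here \emph{recurrent} means that every subword occurs infinitely often.

\medskip
We record three consequences. The first removes the independence hypothesis from Theorem~\ref{th:bound}.

\begin{corollary}\label{cor:rank}
If the letter frequencies of a word $w$ exist and span a $\Q$-vector space of dimension $r$, then $\liminf_N\frac1N\sum_{n=1}^N\rho_w(\ell n+b)\geq2^{r-1}$ for all $\ell\geq1$ and $b\geq0$.
\end{corollary}

\begin{corollary}\label{cor:dichotomy}
Let $w$ be a $d$-ary word with rationally independent letter frequencies. Either $\rho_w$ is eventually equal to $2^{d-1}$, or $\rho_w(n)>2^{d-1}$ on a set of positive lower density.
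\end{corollary}

Andrieu and Vivion remark that they know no ternary word with rationally independent letter frequencies whose abelian complexity is at most $4$ and equals $3$ infinitely often. By Corollary~\ref{cor:dichotomy}, there is none. They also list two known classes with abelian complexity at most $4$: cubic billiard words, and Sturmian words colored by Sturmian words. The complete list consists of these two classes and of one-parameter families that join them.

\begin{corollary}\label{cor:ternary}
Let $w$ be a ternary word with rationally independent letter frequencies $f$. Then $\rho_w$ is eventually equal to $4$ if and only if, up to a permutation of the letters, $w$ is a coloring of a Sturmian word by a Sturmian word, or an ultrametric word with matrix
\[
U_t=(1-t)\begin{pmatrix}1/f_1&0&0\\0&1/f_2&0\\0&0&1/f_3\end{pmatrix}
+t\begin{pmatrix}1/f_1&0&0\\0&g&g\\0&g&g\end{pmatrix},\qquad g=\frac1{f_2+f_3},
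\]
for some $t\in[0,1)$. The value $t=0$ gives the cubic billiard words. The words with $0<t<1$ are neither cubic billiard words nor colorings of a Sturmian word by a Sturmian word.
\end{corollary}

Our proofs are geometric, and use neither Theorem~\ref{th:AV} nor the abelian induction of \cite{AV26}. Several ingredients are classical. The window goes back to Rauzy \cite{Rau82}; see \cite{BCCSY24} for the exchanges of pieces attached to billiard words and related sequences. The lower bound comes from the Brunn--Minkowski inequality, applied to level sets as in the usual proof of the Pr\'ekopa--Leindler inequality \cite{Gar02}. That small doubling bounds the dimension of an underlying Euclidean model is a familiar principle of additive combinatorics \cite{Bil99}; see \cite{Kon21} for the link with cut-and-project sets. The classification uses a covering argument of Knaster--Kuratowski--Mazurkiewicz type \cite{KKM29}. Its form was suggested by the correspondence of Hirai and Murota between tree metrics and quadratic M-convex functions \cite{HM04}, although we do not use their theorem.

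One natural problem is left open.

\begin{question}
Let $2\leq r<d$. What is the least value of $\sup_n\rho_w(n)$ over the recurrent words with $d$ letters whose frequencies span a $\Q$-vector space of dimension $r$?
\end{question}

\paragraph{Outline of the paper.} Section~\ref{sect:why} sets up the geometry and shows where the number $2^{d-1}$ comes from. The inequality of Theorem~\ref{th:bound} is proved in Section~\ref{sect:bound}, and Theorem~\ref{th:class} in Section~\ref{sect:class}. Section~\ref{sect:cor} contains the proofs of the corollaries.

\section{Why $2^{d-1}$ is the natural bound}\label{sect:why}

The case $d=1$ of Theorem~\ref{th:bound} is trivial. From now on, unless otherwise stated, $d\geq2$ and $w$ is a $d$-ary word with rationally independent letter frequencies. In particular, all the $f_i$ are positive. We put $m=d-1=\dim H$.

For $v\in\R^d$, let $s(v)$ be the sum of its coordinates, and let $\pi(v)=v-s(v)f$ be its projection on $H$ along $f$. Set
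\[
a_i=\pi(e_i),\qquad x_n=\pi(p_n).
\]
Then $x_{n+1}=x_n+a_{w[n]}$, the window $K(w)$ is the closure of $\{x_n:n\in\N\}$, and $D_n=\{p_{k+n}-p_k:k\in\N\}$. Up to a scalar, the only linear relation between the $a_i$ is $\sum_if_ia_i=0$.

The first $m$ coordinates identify $H/\Lambda$ with $\R^m/\Z^m$, and $x_n$ with $-n(f_1,\ldots,f_m)$. The numbers $1,f_1,\ldots,f_m$ are rationally independent. By Weyl's theorem, $(x_n)$ is therefore equidistributed modulo $\Lambda$ along every arithmetic progression. In particular,
\begin{equation}\label{eq:cover}
\text{if $K(w)$ is bounded, then }K(w)+\Lambda=H\text{ and }\vol K(w)\geq1.
\end{equation}

\begin{lemma}\label{lem:hyperplane}
The map $\pi$ is injective on $\Z^d$. A bounded subset of an affine hyperplane of $H$ contains only finitely many points of $\pi(\Z^d)$.
\end{lemma}

\begin{proof}
The vector $f$ lies in no proper rational subspace of $\R^d$, so $\pi$ is injective on every such subspace. Applied to lines, this proves the first claim. Let $\xi$ be a nonzero linear form on $H$, and let $\Gamma=\{v\in\Z^d:\xi(\pi v)=0\}$. The real span of $\Gamma$ is a proper rational subspace, so $\pi(\Gamma)$ is a discrete group. The points of $\pi(\Z^d)$ on a level set of $\xi$, if there are any, form a coset of $\pi(\Gamma)$.
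\end{proof}

A \emph{convex body} is a compact convex set with nonempty interior. We call $w$ \emph{convex} if it satisfies condition (iii) of Theorem~\ref{th:class}. We use Minkowski's theorem that a convex body whose translates by a lattice tile the space is a centrally symmetric polytope \cite[Section 32]{Gru07}.

\begin{lemma}\label{lem:criterion}
If $K(w)$ is contained in a convex body $Q$ with $\vol Q\leq1$, then $K(w)=Q$ and $w$ is convex.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, $K(w)$ is a closed subset of $Q$ of full measure, so it equals $Q$. The translates of $Q$ by $\Lambda$ cover $H$ and $\vol Q=1$, so their interiors are disjoint.
\end{proof}

The next proposition explains the bound: $2^{d-1}$ is the index of $2\Lambda$ in $\Lambda$.

\begin{proposition}\label{prop:convex-count}
If $w$ is convex, then $\rho_w(n)=2^m$ for all large $n$, and some suffix of $w$ has abelian complexity at most $2^m$ at every length.
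\end{proposition}

\begin{proof}
Write $K=K(w)=P+c$ with $P=-P$. Then $\pi(D_n)\subset K-K=2P$. Let $L_n=\{v\in\Z^d:s(v)=n\}$, and let $v\in L_n$ satisfy $\pi v\in\Int(2P)$. The open set $\Int K\cap(\Int K-\pi v)$ is nonempty, so it contains some $x_k$. The points $x_k+\pi v\in\Int K$ and $x_{k+n}\in K$ are congruent modulo $\Lambda$, hence equal. Thus $v=p_{k+n}-p_k\in D_n$.

The set $L_n$ is a union of $2^m$ cosets of $2\Lambda$, and the translates of $2P$ by $2\Lambda$ tile $H$. So each coset has an element projecting into $2P$, and this element is unique if it projects into $\Int(2P)$. By Lemma~\ref{lem:hyperplane}, $\pi(L_n)$ avoids the boundary of $2P$ for all large $n$. For these $n$ we get $\rho_w(n)=2^m$.

The same lemma gives $k_0$ such that $x_k\in\Int K$ for all $k\geq k_0$. The abelian vectors of the subwords of $w[k_0]w[k_0+1]\cdots$ project into $\Int(2P)$, so each coset contains at most one of them.
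\end{proof}

\section{Proof of Theorem~\ref{th:bound} (the optimal bound)}\label{sect:bound}

\subsection{Structure of the proof}

A general window need not be convex, and may cover the torus several times. We therefore compare measures rather than sets.
\begin{itemize}
\item \emph{Step 1: the window is bounded} as soon as the average abelian complexity is finite.
\item \emph{Step 2: an inequality for measures.} A measure that dominates sufficiently many translates of a probability measure has mass at least $2^m$.
\end{itemize}
We then apply Step 2 to the distributions of the projected prefixes and subwords of $w$.

\subsection{Step 1: The window is bounded}

\begin{lemma}\label{lem:bounded}
If, for some $C$, the set $E=\{n\geq1:\rho_w(n)\leq C\}$ has positive upper density, then $K(w)$ is bounded.
\end{lemma}

\begin{proof}
Let $n\in E$ and $i\in\Acal$. Shifting a subword by one position changes its number of letters $i$ by at most one. So the values $v_i$, for $v\in D_n$, form an interval of at most $C$ integers. Cutting long prefixes into blocks of length $n$ shows that $nf_i$ lies between the ends of this interval. Hence $\|x_{k+n}-x_k\|_\infty\leq C$ for all $k$. For $n>n'$ in $E$, it follows that
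\[
\|x_{n-n'}\|_\infty\leq\|x_n-x_0\|_\infty+\|x_n-x_{n-n'}\|_\infty\leq2C.
\]
Since $E$ has positive upper density, there is a finite maximal family of pairwise disjoint translates $E+t_1,\ldots,E+t_q$, with $t_j\in\N$. If $n>\max_jt_j$, then $E+n$ meets some $E+t_j$. So $n-t_j$ is a positive element of $E-E$, and $\|x_n\|_\infty\leq2C+t_j$.
\end{proof}

\subsection{Step 2: An inequality for measures}

We use the Brunn--Minkowski inequality in the following form (\cite{HM53,HO56}; see \cite[Section 4]{Gar02}). If $A,B\subset H$ are bounded measurable sets of positive volume and $A+B$ is measurable, then
\[
\vol(A+B)^{1/m}\geq\vol(A)^{1/m}+\vol(B)^{1/m}.
\]
If equality holds, then $A$ and $B$ are homothetic convex bodies from which null sets have been removed.

\begin{proposition}\label{prop:measures}
Let $K,K'\subset H$ be compact sets with $\vol K\geq\vol K'$. Let $\mu$ be an absolutely continuous probability measure carried by $K'$. Let $\nu$ be a finite Borel measure such that $\nu(B-y)\geq\mu(B)$ for every Borel set $B$ and every $y\in K$. Then $\nu(H)\geq2^m$.

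If $K'=K$ and $\nu(H)=2^m$, then $K$ is a convex body, and $\mu$ and $\nu$ are the restrictions of $\vol(\cdot)/\vol K$ to $K$ and to $K-K$, respectively.
\end{proposition}

\begin{proof}
For every $x\in H$, define
\[
\varphi(x)=\liminf_{k\to\infty}\frac{\mu(B(x,1/k))}{\vol B(x,1/k)},\qquad
\psi(x)=\liminf_{k\to\infty}\frac{\nu(B(x,1/k))}{\vol B(x,1/k)},
\]
where $B(x,r)$ is the ball of center $x$ and radius $r$. By Lebesgue's differentiation theorem, $\varphi$ is a density for $\mu$, and $\psi$ is a density for the absolutely continuous part of $\nu$. The function $\varphi$ vanishes outside $K'$, and $\psi(x-y)\geq\varphi(x)$ for all $x\in H$ and $y\in K$.

For $t>0$, put $A_t=\{\varphi>t\}\subset K'$ and $B_t=\{\psi>t\}$, so that $B_t\supset A_t-K$. Suppose that $\vol A_t>0$, and choose a $\sigma$-compact subset $A_t'\subset A_t$ of full measure. Then $A_t'-K$ is measurable, and
\begin{equation}\label{eq:levels}
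\vol B_t\geq\vol(A_t'-K)\geq\big(\vol(A_t)^{1/m}+\vol(K)^{1/m}\big)^m\geq2^m\vol A_t.
\end{equation}
Integrating in $t$ gives $\nu(H)\geq\int\psi\geq2^m\int\varphi=2^m$.

Assume that $K'=K$ and $\nu(H)=2^m$. For almost every $t$, either $\vol A_t=0$ or all the inequalities in \eqref{eq:levels} are equalities. In particular, $\vol A_t\in\{0,\vol K\}$ for almost every $t$, so $\varphi=1/\vol K$ almost everywhere on $K$. By the equality case of the Brunn--Minkowski inequality, $K$ is a convex body with a null set removed. Being closed, it is a convex body. Now $\varphi=1/\vol K$ at every point of $\Int K$, so $\psi\geq1/\vol K$ on $\Int(K-K)$. As $\vol(K-K)\geq2^m\vol K$, this accounts for the whole mass of $\nu$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:bound}}\label{ss:conclusion}

We may assume that the lower limit in the theorem is finite. Lemma~\ref{lem:bounded} then applies for $C$ large enough, so $K(w)$ is compact. For $j\in\N$, let $K_j$ be the closure of $\{x_k:k\equiv j\bmod\ell\}$. Choose $j\in\{0,\ldots,\ell-1\}$ so that $\vol K_j$ is maximal, and set
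\[
\mu_N=\frac1N\sum_{n=1}^N\delta_{x_{j+\ell n+b}},\qquad
\nu_N=\frac1N\sum_{n=1}^N\ \sum_{v\in D_{\ell n+b}}\delta_{\pi v}.
\]
These measures are carried by a fixed compact set, and $\nu_N(H)$ is the average that we want to bound. Pass to a subsequence along which $\nu_N(H)$ tends to its lower limit, and $\mu_N\to\mu$ and $\nu_N\to\nu$ weakly. The probability measure $\mu$ is carried by $K_{j+b}$. Its image in $H/\Lambda$ is the Haar measure, so $\mu$ is absolutely continuous.

Fix $k\equiv j\bmod\ell$. For each $n$, the point $x_{k+\ell n+b}-x_k$ belongs to $\pi(D_{\ell n+b})$. Shifting the index $n$ by a constant does not change the limit $\mu$. Hence, for every continuous function $h\geq0$,
\[
\int h\,d\nu\geq\int h(x-y)\,d\mu(x)
\]
holds for $y=x_k$. By continuity, it holds for all $y\in K_j$. Proposition~\ref{prop:measures}, with $K=K_j$ and $K'=K_{j+b}$, gives $\nu(H)\geq2^m$. This is the required inequality.

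In particular, $\kappa(d)\geq2^{d-1}$. The opposite inequality is known \cite{AV23}, and is recovered in Section~\ref{ss:conclusion2}. \qed

\section{Proof of Theorem~\ref{th:class} (the words of minimal abelian complexity)}\label{sect:class}

\subsection{Structure of the proof}

Proposition~\ref{prop:convex-count} shows that (iii) implies (ii), and (ii) clearly implies (i). The rest of the proof has four steps.
\begin{itemize}
\item \emph{Step 1.} Condition (i) implies that $w$ is convex.
\item \emph{Step 2.} Ultrametric words are convex, and so are colorings of convex words by convex words.
\item \emph{Step 3.} The window of a convex word is cut into $d$ pieces, one for each letter. Any two pieces share a wall, and the facets of the window are parallel to these walls.
\item \emph{Step 4.} If no two walls are parallel, the word is ultrametric. Otherwise, it is a coloring of a convex word by a convex word.
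\end{itemize}

\subsection{Step 1: Minimal complexity forces convexity}

\begin{proposition}\label{prop:equality}
If $w$ satisfies \emph{(i)}, then $w$ is convex.
\end{proposition}

We keep the notation of Section~\ref{ss:conclusion}, with $\ell=1$, $b=0$ and $K=K(w)$. Since $\nu(H)=2^m$, Proposition~\ref{prop:measures} shows that $K$ is a convex body and determines $\mu$ and $\nu$. It remains to prove that $\vol K\leq1$.

Call a set of integers \emph{negligible} if it has $o(N)$ elements in $[1,N]$ along the chosen subsequence. Translates and finite unions of negligible sets are negligible. Let
\[
\Dcal=\{p_k-p_l:k,l\in\N\}.
\]
This set is symmetric, it contains each $e_i$, and $\pi(\Dcal)$ is dense in $K-K$.

\begin{lemma}\label{lem:almost}
Let $v\in\Dcal$. For all $n$ outside a negligible set, $x_n+\pi v\in K$ implies $p_n+v=p_{n+s(v)}$.
\end{lemma}

\begin{proof}
Write $v=p_k-p_l$. The set $K-x_k$ is closed, so $\limsup\nu_N(K-x_k)\leq\nu(K-x_k)=1$ along the subsequence. On the other hand, each $D_n$ contains the vector $p_{k+n}-p_k$, which projects into $K-x_k$. So, for $n$ outside a negligible set, it is the only vector of $D_n$ that does.

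Now let $n>l$ and $x_n+\pi v\in K$. The vector $p_n-p_l\in D_{n-l}$ projects into $K-x_k$. Unless $n-l$ belongs to the negligible set above, we get $p_n-p_l=p_{k+n-l}-p_k$, as claimed.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $v_1,\ldots,v_r\in\Dcal$. If some translate of $\Int K$ contains all the points $\pi(v_1+\cdots+v_j)$, $0\leq j\leq r$, then $v_1+\cdots+v_r\in\Dcal$.
\end{lemma}

\begin{proof}
The points $x$ such that $x+\pi(v_1+\cdots+v_j)\in\Int K$ for all $0\leq j\leq r$ form a nonempty open subset $O$ of $K$. Since $\mu(O)>0$, the set $\{n:x_n\in O\}$ is not negligible. We can thus choose $n$ in it such that, for each $j\geq1$, the integer $n+s(v_1+\cdots+v_{j-1})$ avoids the negligible set attached to $v_j$ by Lemma~\ref{lem:almost}. Applying that lemma $r$ times shows that $p_n+v_1+\cdots+v_r$ is the abelian vector of a prefix.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
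We show that every $v\in\Z^d$ with $\pi v\in\Int(K-K)$ belongs to $\Dcal$. For such a $v$, by convexity, a neighborhood of the segment $[0,\pi v]$ fits in a translate of $\Int K$. This applies in particular to $e_i$. Indeed, $x_n\in K\cap(K-a_i)$ whenever $w[n]=i$. So this closed convex set has $\mu$-measure at least $f_i>0$, and hence has interior points.

Let $q$ be a large integer. Choose $u_i\in\Dcal$ with $\|\pi u_i-a_i/q\|<q^{-2}$, and put $r_i=e_i-qu_i$, so that $\|\pi r_i\|<1/q$. Consider the sequence made of $e_i$ followed by $q$ copies of $-u_i$. Its projected partial sums stay within $1/q$ of $[0,a_i]$. By Lemma~\ref{lem:chain}, $r_i\in\Dcal$. Next, write
\[
v=q\sum_iv_iu_i+\sum_iv_ir_i.
\]
Expand the right side as $q$ identical blocks of terms $\pm u_i$, followed by one block of terms $\pm r_i$. Each block has $\sum_i|v_i|$ terms. The projected partial sums stay within $O(1/q)$ of $[0,\pi v]$, with an implied constant independent of $q$. By Lemma~\ref{lem:chain} again, $v\in\Dcal$.

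Since $s(p_k-p_l)=k-l$, we have $\Dcal\cap\Lambda=\{0\}$. Therefore $\Int(K-K)$ contains no nonzero vector of $\Lambda$. The translates of $K$ by $\Lambda$ have disjoint interiors, so $\vol K\leq1$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Step 2: Ultrametric words and colorings}

We write $\one=(1,\ldots,1)$, and $\one_S$ for the indicator vector of $S\subset\Acal$. The set $\Theta_U$ is invariant under translation by $\R\one$, and its image in $\R^d/\R\one$ is a convex body.

\begin{proposition}\label{prop:ultra}
Every ultrametric word with matrix $U$ has letter frequencies $f$, and these are determined by $Uf\in\R\one$. If they are rationally independent, then the word is convex and its window is $\{x\in H:\theta^0+Ux\in\Theta_U\}$.
\end{proposition}

\begin{proof}
We first recall the tree decomposition of $U$ (see \cite{NV94}). For $t\geq0$, the relation $U_{ij}>t$ is an equivalence relation on $\{i:U_{ii}>t\}$. As $t$ varies, any two classes are nested or disjoint. Let $\mathcal S$ consist of all these classes together with $\Acal$. Integrating in $t$ gives
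\begin{equation}\label{eq:tree}
U=\sum_{S\in\mathcal S}c_S\,\one_S\,{}^t\one_S,\qquad c_S\geq0,\qquad c_{\{i\}}=U_{ii}-\max_{j\neq i}U_{ij}>0.
\end{equation}
In particular, $U$ is positive definite.

Next, we check that all the $\theta^n$ lie in $\Theta_U$. Let $\theta\in\Theta_U$, and let $\theta_k$ be a smallest coordinate. For $i\neq j$, we need
\[
\theta_i-\theta_j+U_{ik}-U_{jk}\leq U_{ii}-U_{ij}.
\]
This is clear if $U_{ik}\leq U_{jk}$. Otherwise, the ultrametric inequality forces $U_{jk}=U_{ij}$, and we conclude from $\theta_i-\theta_j\leq\theta_i-\theta_k\leq U_{ii}-U_{ik}$.

Thus $\theta^n=\theta^0+Up_n$ is bounded modulo $\R\one$, and every limit point of $p_n/n$ is mapped by $U$ into $\R\one$. As $U$ is invertible, there is only one limit point $f$. Since $U$ is positive definite, it induces an isomorphism $H\to\R^d/\R\one$. Since $Ux_n\equiv Up_n$ modulo $\R\one$, the window is contained in the convex body $Q=\{x\in H:\theta^0+Ux\in\Theta_U\}$.

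By Lemma~\ref{lem:criterion}, it remains to show that the translates of $Q$ by $\Lambda$ have disjoint interiors. Let $\lambda\in\Lambda\setminus\{0\}$. Choose a minimal $S_0\in\mathcal S$ on which $\lambda$ takes both a positive and a negative value, and $i,j\in S_0$ with $\lambda_i>0>\lambda_j$. A set $S\in\mathcal S$ containing $i$ but not $j$ is a proper subset of $S_0$. So $\lambda\geq0$ on $S$, and $\sum_{k\in S}\lambda_k\geq1$. In the same way, this sum is at most $-1$ if $S$ contains $j$ but not $i$. By \eqref{eq:tree},
\[
(U\lambda)_i-(U\lambda)_j\geq\sum_{\card(S\cap\{i,j\})=1}c_S=U_{ii}+U_{jj}-2U_{ij}.
\]
On $\Theta_U$, the form $\theta_i-\theta_j$ takes its values in an interval of length $U_{ii}+U_{jj}-2U_{ij}$. Hence $Q$ and $Q+\lambda$ have disjoint interiors.
\end{proof}

We turn to colorings. Let $S\subset\Acal$ with $2\leq\card S<d$. Let $w'$ be the word obtained from $w$ by replacing all the letters of $S$ by a new letter $*$, and $w''$ the word obtained by erasing the letters outside $S$. Then $w$ is a coloring of $w'$ by $w''$, and every way of writing $w$ as a coloring is of this form. Both words have rationally independent letter frequencies. We mark the objects attached to them with primes.

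Let $M'$ be the linear map on $\R^d$ that replaces the coordinates in $S$ by their sum, and $M''$ the map that keeps only the coordinates in $S$. Define
\[
\Psi\colon H\to H'\times H'',\qquad\Psi(x)=(\pi'M'x,\ \pi''M''x).
\]
The vectors $M'f$ and $M''f$ are proportional to $f'$ and $f''$, so $\Psi(\pi v)=(\pi'M'v,\pi''M''v)$ for all $v\in\R^d$. In particular, $\Psi(x_n)=(x'_n,x''_{n^*})$, where $n^*$ counts the letters of $S$ among the first $n$ letters of $w$.

The first component of $\Psi$ maps $\Lambda$ onto $\Lambda'$. Its kernel is
\[
H_S=\Span(a_l-a_{l'}:l,l'\in S),
\]
the space of vectors of $H$ supported on $S$. The second component maps $\Lambda\cap H_S$ bijectively onto $\Lambda''$. So $\Psi$ is an isomorphism and preserves volume. The second component vanishes on
\[
H^S=\Span(a_k:k\notin S),
\]
which is its kernel, by a dimension count.

\begin{proposition}\label{prop:color}
If $w'$ and $w''$ are convex, then $w$ is convex and $\Psi(K(w))=K(w')\times K(w'')$. Conversely, if $w$ is convex and $K(w)$ is the sum of a subset of $H^S$ and a subset of $H_S$, then $w'$ and $w''$ are convex.
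\end{proposition}

\begin{proof}
We always have $\Psi(K(w))\subset K(w')\times K(w'')$, so the first claim follows from Lemma~\ref{lem:criterion}. In the second, $\Psi(K(w))$ is a product. Its two projections are $K(w')$ and $K(w'')$, because $n^*$ takes every value in $\N$. These sets are therefore convex bodies, and the product of their volumes is $1$. By \eqref{eq:cover}, both volumes equal $1$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Step 3: The pieces of a convex window}\label{ss:pieces}

In Steps 3 and 4, $w$ is convex. Write $K(w)=P+c$ with $P=-P$, and define the \emph{pieces}
\[
P_i=P\cap(P-a_i),\qquad i\in\Acal.
\]
We have $x_n-c\in P_{w[n]}$ for all $n$. So the pieces are nonempty and, by density, they cover $P$. The bodies $P-a_i$ have pairwise disjoint interiors, since $a_i-a_j\in\Lambda$. Finally, the symmetry of $P$ gives
\begin{equation}\label{eq:sym}
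P_i+a_i=-P_i.
\end{equation}

\begin{lemma}\label{lem:kkm}
For every nonempty $J\subset\Acal$, there is a point $z_J\in\Int P$ such that $\{i:z_J\in P_i\}=J$.
\end{lemma}

\begin{proof}
Distances are Euclidean. Let $\Delta\subset\R^d$ be the simplex of probability vectors. Fix $0<\varepsilon<\varepsilon_0<\min_if_i$, and put $\varepsilon_i=\varepsilon$ for $i\in J$ and $\varepsilon_i=\varepsilon_0$ otherwise. Define a continuous map $g\colon P\to\Delta$ by taking $g_i(x)$ proportional to $\max(0,\varepsilon_i-\dist(x,P_i))$.

We claim that $g$ is onto. If not, its image, which is compact, misses a point in the relative interior of $\Delta$. Composing $g$ with the radial projection from that point gives a continuous map $h\colon P\to\partial\Delta$. Moreover, $h_i(x)>0$ implies $g_i(x)>0$: either $g(x)\in\partial\Delta$ and $h(x)=g(x)$, or all the $g_i(x)$ are positive. Therefore
\[
x+h(x)-f=\sum_ih_i(x)\,(x+a_i)
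\]
is a convex combination of points within $\varepsilon_0$ of $P$, and is itself within $\varepsilon_0$ of $P$. By Brouwer's theorem, some $x\in P$ is the point of $P$ nearest to $x+h(x)-f$. For this $x$, we get $\|h(x)-f\|\leq\varepsilon_0$. This is impossible, as some coordinate of $h(x)$ is zero. The claim follows.

In particular, some $x\in P$ satisfies $\dist(x,P_i)<\varepsilon$ for $i\in J$ and $\dist(x,P_i)\geq\varepsilon_0$ for $i\notin J$. Letting $\varepsilon\to0$, we obtain a point $z_J\in P$ lying in exactly the required pieces.

The point $z_\Acal=\sum_if_i(z_\Acal+a_i)$ is interior to a full-dimensional simplex with vertices in $P$. Hence $z_\Acal\in\Int P$. For any other $J$, move $z_J$ slightly toward $z_\Acal$.
\end{proof}

Put $o=z_\Acal$ and $y_i=o+a_i\in P$. A \emph{facet form} is a linear form on $H$ whose maximum on $P$ equals $1/2$ and is attained on a facet. Two proportional facet forms are equal or opposite.

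\begin{lemma}\label{lem:walls}
For $i\neq j$, there is a unique linear form $\xi_{ij}$ on $H$ such that
\[
\max_P\xi_{ij}=\xi_{ij}(y_i)=\tfrac12,\qquad\xi_{ij}(y_j)=-\tfrac12.
\]
We have $\xi_{ji}=-\xi_{ij}$ and $\xi_{ij}(a_i)>0$. The $\xi_{ij}$ are facet forms, every facet form is one of them, and
\begin{equation}\label{eq:pieces}
P_i=\{x\in P:\xi_{ij}(x-o)\leq0\text{ for all }j\neq i\}.
\end{equation}
\end{lemma}

\begin{proof}
Up to normalization, the conditions say that $\xi_{ij}\neq0$, and that $\xi_{ij}(x-o)$ is nonpositive on $P-a_i$ and nonnegative on $P-a_j$. These two bodies contain $o$ and have disjoint interiors, so such a separating form exists. Every separating hyperplane passes through $z_{\{i,j\}}$. A small ball around this point is covered by the two bodies, so each of them contains one of the two half-balls. Hence the hyperplane is unique and contains a facet of each body. Thus $\xi_{ij}$ is unique and is a facet form. Uniqueness gives $\xi_{ji}=-\xi_{ij}$, and $\xi_{ij}(a_i)=\frac12-\xi_{ij}(o)>0$ because $o\in\Int P$.

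The right side of \eqref{eq:pieces} contains $P_i$, which has $z_{\{i\}}$ as an interior point. So it is a convex body. Its interior points satisfy the strict inequalities, hence lie in no $P_j$ with $j\neq i$, hence lie in $P_i$. Taking closures proves \eqref{eq:pieces}.

Let $F$ be a facet of $P$, and let $x\in F$. By \eqref{eq:sym}, the sets $P_i+a_i$ cover $P$. So there is a sequence $x^0=x,x^1,x^2,\ldots$ in $P$ with $x^{k+1}=x^k-a_{i_k}$ for suitable letters $i_k$. By Lemma~\ref{lem:hyperplane}, these points are distinct and only finitely many lie on $\partial P$. Choose $k$ with $x^k\in\partial P$ and $x^{k+1}\in\Int P$. Then $x^{k+1}$ lies on the boundary of $P_{i_k}$, so $\xi_{i_kj}(x^{k+1}-o)=0$ for some $j$. This shows that $F$ is covered by the countably many hyperplanes $o+\pi v+\ker\xi_{ij}$, where $v\in\Z^d$ and $i\neq j$. One of them must contain $F$, and the facet form of $F$ is then $\xi_{ij}$ or $\xi_{ji}$.
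\end{proof}

Since $P$ is bounded, the forms $\xi_{ij}$ span the dual space $H^*$.

\begin{lemma}\label{lem:triangle}
For distinct $i,j,k$, the forms $\xi_{ij},\xi_{jk},\xi_{ki}$ satisfy a nontrivial linear relation with nonnegative coefficients. For nonempty $J\subset\Acal$, the forms $\xi_{ij}$ with $i,j\in J$ span a space $V_J$ of dimension at most $\card J-1$.
\end{lemma}

\begin{proof}
If there is no such relation, then $0$ is outside the convex hull of the three forms, so all three are positive on some vector $u$. By \eqref{eq:pieces}, they all vanish on $z_{\{i,j,k\}}-o$. For small $\varepsilon>0$, the point $z_{\{i,j,k\}}+\varepsilon u$ then belongs to $P$ but to no piece, a contradiction.

For the second claim, it suffices to show that adding a letter $k$ to $J$ raises the dimension by at most one. Suppose that $\xi_{kj}\notin V_J$ for some $j\in J$. For any other $j'\in J$, the forms $\xi_{kj}$ and $\xi_{jj'}$ are independent. By the first claim, $\xi_{kj'}\in V_J+\R\xi_{kj}$.
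\end{proof}

\subsection{Step 4: The two kinds of convex words}

\begin{proposition}\label{prop:distinct}
If the $d(d-1)$ forms $\xi_{ij}$ are pairwise distinct, then $w$ is an ultrametric word.
\end{proposition}

\begin{proof}
We first find linear forms $\tau_1,\ldots,\tau_d$ such that $\tau_i-\tau_j$ is a positive multiple of $\xi_{ij}$ for all $i\neq j$. By hypothesis, the three forms in Lemma~\ref{lem:triangle} are pairwise independent, so their relation has positive coefficients. For distinct $i,j<d$, the form $\xi_{ij}$ is thus a positive multiple of $\xi_{id}-r_{ij}\xi_{jd}$, for some $r_{ij}>0$. It follows that the forms $\xi_{id}$, $i<d$, span $H^*$, and so are a basis of it. We get $r_{ij}r_{ji}=1$, and the dependence of $\xi_{ij},\xi_{jk},\xi_{ki}$ gives $r_{ij}r_{jk}r_{ki}=1$ for distinct $i,j,k<d$. Setting $r_{11}=1$, we can take $\tau_i=r_{1i}\xi_{id}$ for $i<d$, and $\tau_d=0$.

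Let $\beta_i=\tau_i(2o+a_i)$. The identity $(\tau_i-\tau_j)(y_i+y_j)=0$ reads
\[
\tau_i(a_j)-\beta_j=\tau_j(a_i)-\beta_i.
\]
So the matrix $U_{ij}=\tau_i(a_j)-\beta_j+C$ is symmetric, and it is nonnegative if the constant $C$ is large. Moreover, $U_{ii}-U_{ji}=(\tau_i-\tau_j)(a_i)>0$ for $i\neq j$.

Consider the affine bijection $\Phi\colon H\to\R^d/\R\one$ given by $\Phi(x)=(\tau_i(x-o))_{i\in\Acal}$. It satisfies $\Phi(x+a_j)=\Phi(x)+Ue_j$. By Lemma~\ref{lem:walls}, $P$ is defined by the inequalities $\xi_{ij}(x-o)\leq\xi_{ij}(a_i)$. Together with \eqref{eq:pieces}, this gives, modulo $\R\one$,
\[
\Phi(P)=\Theta_U,\qquad\Phi(P_k)=\{\theta\in\Theta_U:\theta_k=\min_l\theta_l\}.
\]
Since $x_n-c\in P_{w[n]}$, the word $w$ is produced by the rule of Definition~\ref{def:ultra}, starting from a representative $\theta^0$ of $\Phi(x_0-c)$.

It remains to prove the ultrametric inequality. By the symmetry between $j$ and $k$, it suffices to show that $U_{ij}\geq U_{ik}$ implies $U_{jk}\geq U_{ik}$; we may assume that $i\neq j$. Define $\theta_l=\max(U_{li},U_{ik})$ for $l\in\Acal$. We have $Ue_i\in\Theta_U$, because it represents $\Phi(y_i)$. So, for all $l\neq l'$,
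\[
\theta_l-\theta_{l'}\leq\max(0,U_{li}-U_{l'i})\leq U_{ll}-U_{ll'}.
\]
Hence $\theta\in\Theta_U$, and $\theta_k=U_{ik}$ is a smallest coordinate. As $P_k+a_k\subset P$, we obtain $\theta+Ue_k\in\Theta_U$. Now $\theta_i=U_{ii}$ and $\theta_j=U_{ij}$, so
\[
(U_{ii}+U_{ik})-(U_{ij}+U_{jk})\leq U_{ii}-U_{ij}.
\]
This is the inequality $U_{jk}\geq U_{ik}$.
\end{proof}

\begin{proposition}\label{prop:equal}
If two of the forms $\xi_{ij}$ coincide, then $w$ is a coloring of a convex word by a convex word.
\end{proposition}

Let $\xi=\xi_{ij}=\xi_{i'j'}$ with $(i,j)\neq(i',j')$. Reversing both pairs if necessary, we may assume that $j\neq j'$. Set
\[
S=\{l\in\Acal:\xi(y_l)=-\tfrac12\}.
\]
This set contains $j$ and $j'$ but not $i$, so $2\leq\card S<d$.

\begin{lemma}\label{lem:module}
For $k\notin S$, the form $\xi_{kl}$ is the same for all $l\in S$.
\end{lemma}

\begin{proof}
If $\xi(y_k)=\frac12$, then $\xi_{kl}=\xi$ for all $l\in S$, by the uniqueness in Lemma~\ref{lem:walls}. This applies in particular to $k=i$. Assume now that $|\xi(y_k)|<\frac12$. Then no form $\xi_{kl}$, $l\neq k$, equals $\pm\xi$. So $\Pi=\Span(\xi,\xi_{ki})$ is a plane, and Lemma~\ref{lem:triangle}, applied to $k,i,l$, gives $\xi_{kl}\in\Pi$ for all $l\in S$.

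Suppose that $\xi_{kl}\neq\xi_{kl'}$ for some $l,l'\in S$. Both forms equal $\frac12$ at $y_k$, so they are independent, and $\xi_{ll'}\in\Pi$ by Lemma~\ref{lem:triangle}. The three facet forms $-\xi$, $\xi_{lk}$ and $\xi_{ll'}$ then lie on the affine line $\{\eta\in\Pi:\eta(y_l)=\frac12\}$. A facet form cannot lie strictly between two others, for these would both equal $\frac12$ on its facet. So two of the three forms coincide. We know that $\xi_{lk}\neq-\xi$, and evaluating at $y_{l'}$ shows that $\xi_{ll'}\neq-\xi$. Hence $\xi_{ll'}=\xi_{lk}$.

By symmetry, $\xi_{l'l}=\xi_{l'k}$. Therefore $\xi_{kl}=-\xi_{kl'}$, which is absurd at $y_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
Call a form $\xi_{kl}$ \emph{inner} if $k,l\in S$, and \emph{outer} otherwise. The inner forms span $V_S$. By Lemma~\ref{lem:module}, the outer forms span $V_J$, where $J=(\Acal\setminus S)\cup\{j\}$. By Lemma~\ref{lem:triangle}, these spaces have dimensions at most $\card S-1$ and $d-\card S$. Their sum is $H^*$, so both bounds are attained and the sum is direct. Thus $H=X\oplus Y$, where $X$ is the common kernel of the inner forms and $Y$ that of the outer forms, with
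\[
\dim X=d-\card S,\qquad\dim Y=\card S-1.
\]
Outer forms depend only on the component in $X$, and inner forms only on the component in $Y$. Since all facet forms are inner or outer, $P=P^X+P^Y$, where $P^X=P\cap X$ and $P^Y=P\cap Y$.

Let $k\notin S$. The inequalities \eqref{eq:pieces} for $P_k$ involve only outer forms, so the projection of $P_k$ on $Y$ is $P^Y=-P^Y$. Projecting \eqref{eq:sym} on $Y$ shows that the component of $a_k$ in $Y$ is zero. Hence $H^S\subset X$.

Let $l\in S$. By \eqref{eq:pieces} and Lemma~\ref{lem:module}, the projection of $P_l$ on $X$ is a nonempty compact set $Q$ that does not depend on $l$. By \eqref{eq:sym}, the component of $a_l$ in $X$ is the unique vector translating $Q$ onto $-Q$, so it does not depend on $l$ either. Hence $H_S\subset Y$.

Comparing dimensions gives $X=H^S$ and $Y=H_S$. By Proposition~\ref{prop:color}, the words $w'$ and $w''$ attached to $S$ are convex.
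\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:class}}\label{ss:conclusion2}

Propositions~\ref{prop:convex-count} and~\ref{prop:equality} show that (i), (ii) and (iii) are equivalent. In a coloring, both constituent words have fewer than $d$ letters and inherit the rational independence of the frequencies. By induction on $d$, Propositions~\ref{prop:ultra} and~\ref{prop:color} show that (iv) implies (iii), and Propositions~\ref{prop:distinct} and~\ref{prop:equal} show that (iii) implies (iv).

If $\rho_w\leq2^{d-1}$, then (i) holds by the inequality of Theorem~\ref{th:bound}. The claim about suffixes is part of Proposition~\ref{prop:convex-count}, and a recurrent word has the same subwords as each of its suffixes. This proves Theorem~\ref{th:class}. \qed

\medskip
Finally, take any positive probability vector $f$ with rationally independent coordinates. An ultrametric word with matrix $\mathrm{diag}(1/f_1,\ldots,1/f_d)$ has frequencies $f$ by Proposition~\ref{prop:ultra}. One of its suffixes has abelian complexity at most $2^{d-1}$. This recovers the inequality $\kappa(d)\leq2^{d-1}$.

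\section{Proofs of Corollaries~\ref{cor:rank}, \ref{cor:dichotomy} and~\ref{cor:ternary}}\label{sect:cor}

\subsection{Proof of Corollary~\ref{cor:rank}}

Here the frequencies need not be independent. Their span contains $1$, so it has a basis of the form $1,f_{i_1},\ldots,f_{i_{r-1}}$. Identify all the letters other than $i_1,\ldots,i_{r-1}$. This gives an $r$-ary word with rationally independent letter frequencies, whose abelian complexity is at most $\rho_w$. Theorem~\ref{th:bound} applies to it. \qed

\subsection{Proof of Corollary~\ref{cor:dichotomy}}

We may assume that $d\geq2$. If $K(w)$ is unbounded, then $\{n:\rho_w(n)\leq2^{d-1}\}$ has density zero by Lemma~\ref{lem:bounded}. If $K(w)$ is bounded, then so is $\rho_w$. If moreover $\rho_w$ is not eventually equal to $2^{d-1}$, its averages have lower limit strictly larger than $2^{d-1}$, by Theorems~\ref{th:bound} and~\ref{th:class}. For a bounded function, this forces $\rho_w(n)>2^{d-1}$ on a set of positive lower density. \qed

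\subsection{Proof of Corollary~\ref{cor:ternary}}

We first check that the convex binary words are the Sturmian words. Sturmian words have rationally independent letter frequencies and satisfy (ii), so they are convex. Conversely, the window of a convex binary word is a segment whose ends are congruent modulo $\Lambda$. The points $x_n$ are distinct modulo $\Lambda$, so they avoid one of the ends. All their differences thus lie in $\Int(K-K)$, and the proof of Proposition~\ref{prop:convex-count} gives $\rho\leq2$. The word is Sturmian by Theorem~\ref{th:CH}.

By Theorem~\ref{th:class}, it remains to normalize a strictly ultrametric $3\times3$ matrix $U$. Subtracting the smallest entry from all entries, or multiplying $U$ by a positive number, does not change the associated words. The smallest of $U_{12},U_{13},U_{23}$ occurs at least twice among them. After permuting the letters and using Proposition~\ref{prop:ultra}, we may thus assume that $U_{12}=U_{13}=0$ and $Uf=\one$. Then $U=U_t$ with $t=U_{23}(f_2+f_3)$, and $U_{22}>U_{23}$ means that $t<1$. Conversely, each $U_t$ with $0\leq t<1$ is strictly ultrametric.

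Let $0<t<1$, and put $\alpha=1/f_1$, $\beta=(1-t)/f_2$, $\gamma=(1-t)/f_3$ and $\delta=tg$. These numbers are positive. By Proposition~\ref{prop:ultra}, each side of the window is parallel to the kernel in $H$ of a difference of two rows of $U_t$, that is, of one of the forms
\[
(\alpha,\,-\beta-\delta,\,-\delta),\qquad(\alpha,\,-\delta,\,-\gamma-\delta),\qquad(0,\,\beta,\,-\gamma).
\]
These forms vanish on $f$, so their value on $a_i$ is their $i$-th coordinate. None of them vanishes on $a_3$, or on a vector $a_i-a_j$ with $i\neq j$. On the other hand, the window of a cubic billiard word is a translate of $\pi([0,1]^3)$, by Proposition~\ref{prop:ultra}, and has a side parallel to $a_3$. The window of a Sturmian word colored by a Sturmian word has a side parallel to some $a_i-a_j$, by Proposition~\ref{prop:color}. So $w$ belongs to neither class. \qed

{\small
\begin{thebibliography}{BCCSY24}

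\bibitem[AV23]{AV23}
M.~Andrieu and L.~Vivion.
Minimal complexities for infinite words written with $d$ letters.
In \emph{Combinatorics on Words (WORDS 2023)}, Lecture Notes in Computer Science 13899. Springer, 2023.

\bibitem[AV26]{AV26}
M.~Andrieu and L.~Vivion.
A proof of Rauzy's conjecture on abelian complexity.
arXiv:2605.01577, 2026.

\bibitem[BCCSY24]{BCCSY24}
V.~Berth\'e, O.~Carton, N.~Chevallier, W.~Steiner and R.~Yassawi.
A dynamical view of Tijdeman's solution of the chairman assignment problem.
arXiv:2405.08532, 2024.

\bibitem[Bil99]{Bil99}
Y.~Bilu.
Structure of sets with small sumset.
\emph{Ast\'erisque}, 258:77--108, 1999.

\bibitem[CH73]{CH73}
E.~M.~Coven and G.~A.~Hedlund.
Sequences with minimal block growth.
\emph{Math. Systems Theory}, 7:138--153, 1973.

\bibitem[CR11]{CR11}
J.~Currie and N.~Rampersad.
Recurrent words with constant abelian complexity.
\emph{Adv. in Appl. Math.}, 47:116--124, 2011.

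\bibitem[DMP24]{DMP24}
L.~Dvo\v{r}\'akov\'a, Z.~Mas\'akov\'a and E.~Pelantov\'a.
2-balanced sequences coding rectangle exchange transformation.
arXiv:2403.12791, 2024.

\bibitem[Gar02]{Gar02}
R.~J.~Gardner.
The Brunn--Minkowski inequality.
\emph{Bull. Amer. Math. Soc.}, 39:355--405, 2002.

\bibitem[Gru07]{Gru07}
P.~M.~Gruber.
\emph{Convex and Discrete Geometry}.
Springer, 2007.

\bibitem[HM53]{HM53}
R.~Henstock and A.~M.~Macbeath.
On the measure of sum-sets. I. The theorems of Brunn, Minkowski, and Lusternik.
\emph{Proc. London Math. Soc. (3)}, 3:182--194, 1953.

\bibitem[HM04]{HM04}
H.~Hirai and K.~Murota.
M-convex functions and tree metrics.
\emph{Japan J. Indust. Appl. Math.}, 21:391--403, 2004.

\bibitem[HO56]{HO56}
H.~Hadwiger and D.~Ohmann.
Brunn-Minkowskischer Satz und Isoperimetrie.
\emph{Math. Z.}, 66:1--8, 1956.

\bibitem[Hub00]{Hub00}
P.~Hubert.
Suites \'equilibr\'ees.
\emph{Theoret. Comput. Sci.}, 242:91--108, 2000.

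\bibitem[KKM29]{KKM29}
B.~Knaster, C.~Kuratowski and S.~Mazurkiewicz.
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
\emph{Fund. Math.}, 14:132--137, 1929.

\bibitem[Kon21]{Kon21}
J.~Konieczny.
Characterisation of Meyer sets via the Freiman--Ruzsa theorem.
arXiv:2103.02289, 2021.

\bibitem[MMS94]{MMS94}
S.~Mart\'inez, G.~Michon and J.~San Mart\'in.
Inverse of strictly ultrametric matrices are of Stieltjes type.
\emph{SIAM J. Matrix Anal. Appl.}, 15:98--106, 1994.

\bibitem[NV94]{NV94}
R.~Nabben and R.~S.~Varga.
A linear algebra proof that the inverse of a strictly ultrametric matrix is a strictly diagonally dominant Stieltjes matrix.
\emph{SIAM J. Matrix Anal. Appl.}, 15:107--113, 1994.

\bibitem[Rau82]{Rau82}
G.~Rauzy.
Nombres alg\'ebriques et substitutions.
\emph{Bull. Soc. Math. France}, 110:147--178, 1982.

\bibitem[Rau83]{Rau83}
G.~Rauzy.
Suites \`a termes dans un alphabet fini.
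\emph{S\'eminaire de th\'eorie des nombres de Bordeaux}, expos\'e 25, 1982--1983.

\bibitem[RSZ10]{RSZ10}
G.~Richomme, K.~Saari and L.~Q.~Zamboni.
Balance and abelian complexity of the Tribonacci word.
\emph{Adv. in Appl. Math.}, 45:212--231, 2010.

\bibitem[RSZ11]{RSZ11}
G.~Richomme, K.~Saari and L.~Q.~Zamboni.
Abelian complexity of minimal subshifts.
\emph{J. Lond. Math. Soc. (2)}, 83:79--95, 2011.

\end{thebibliography}
}

\end{document}
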